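\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{{\cal P}^+_{\lambda,\Lambda|p}}
\newcommand{\MM}{{\cal M}}
\newcommand{\LL}{{\cal L}}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{The critical dimension of removable sets\\ for degenerate elliptic Pucci operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Galise and Vitolo proved an extended maximum principle and a removability theorem for the Pucci operators of order $p$ in $\R^n$. Their singular sets have dimension at most $\alpha^*$, the exponent of the fundamental solution. We show that a positive $\alpha^*$ is the critical dimension only when the ellipticity constants coincide. For $p=n\in\{3,4\}$ the critical dimension is exactly $n\alpha^*/(\alpha^*+2)$, and we find all the uniformly elliptic cases in which this formula holds. For every $p\le n$ we determine the difference between $p$ and the critical dimension up to absolute constant factors.
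\end{abstract}

\paragraph{AMS Classification:} 35J60, 35J70, 35B50, 35B60, 35D40

\paragraph{Keywords:} Pucci operators, maximum principles, removable singularities, Hausdorff dimension, viscosity solutions

\section{Introduction}

We study how large a set can be and still go unnoticed by the bounded viscosity solutions of
\begin{equation}\label{eq}
F(u,Du,D^2u)=f(x)
\end{equation}
in a domain $\Omega\subset\R^n$, where $f\in C(\Omega)$. Let $e_1(X)\le\dots\le e_n(X)$ be the eigenvalues of a symmetric matrix $X\in{\cal S}^n$. For $0<\lambda\le\Lambda$ and an integer $p\le n$, the maximal Pucci operator of order $p$ is
$$
\PP(X)=\sum_{i=n-p+1}^n\bigl(\Lambda e_i^+(X)-\lambda e_i^-(X)\bigr).
$$
It is uniformly elliptic only for $p=n$. Following Galise and Vitolo \cite{GV}, we require that
\begin{equation}\label{SC}
F(t',\xi',X')-F(t,\xi,X)\le \PP(X'-X)+b|\xi'-\xi|-c(t'-t)
\end{equation}
for all values of the arguments, with constants $b,c\ge0$. We write
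$$
K=\frac\Lambda\lambda,\qquad \alpha^*=\frac{p-1}{K}-1,
$$
and always assume $\alpha^*\ge0$. The fundamental solution of $\PP$ is $|x|^{-\alpha^*}$, or $-\log|x|$ if $\alpha^*=0$.

In \cite{GV} it is shown that an $F_\sigma$-set with Riesz capacity ${\rm Cap}_\alpha(E)=0$ can be ignored in the maximum principle, and is removable if it is relatively closed. There $\alpha<\alpha^*$, with equality allowed if $b=0$. Such a set has Hausdorff dimension $\dim E\le\alpha^*$. We go beyond this exponent. Put
\begin{equation}\label{exponents}
\delta=\frac{\sqrt K-1}{\sqrt K+1},\qquad
d_*=p-\Bigl(\sqrt2+\delta\bigl(\sqrt p+\sqrt2\bigr)\Bigr)^2,\qquad
d^*=\frac{p\,\alpha^*}{\alpha^*+2},
\end{equation}
and consider the following conditions on an arbitrary set $E\subset\R^n$:
\begin{itemize}
\item[(E1)] the outer capacity ${\rm Cap}_{\alpha^*}(E)$ is zero;
\item[(E2)] $\alpha^*>0$, $K>1$ and $\dim E<\alpha^*+\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(n,p,K)>0$ is the constant found in Section \ref{secE2};
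\item[(E3)] $\dim E<d_*$;
\item[(E4)] $\alpha^*>0$, $p=n$, $K\ge(n-2)^2/4$ and the Hausdorff measure ${\cal H}^{d^*}(E)$ is zero.
\end{itemize}
The lower bound on $K$ in (E4) is automatic for $n=3,4$. Our first statement is the extended maximum principle.

\begin{theorem}\label{thMP}
Let $\Omega\subseteq B_R$ be a domain with $\partial\Omega=E\cup E'$, where $E$ satisfies one of {\rm(E1)--(E4)}. Let $u\in USC(\Omega)$ be bounded above and satisfy
$$\PP(D^2u)+b|Du|-cu\ge f(x)\quad\text{in }\Omega$$
in the viscosity sense. Set $m=\sup_{z\in E'}\limsup_{y\to z}u(y)$.

\noindent $(i)$ If $c=0$ and $bR<\lambda p$, then $\sup_\Omega u\le m+C\|f^-\|_\infty$, with $C=C(\lambda,p,b,R)$.

\noindent $(ii)$ If $c>0$, then $\sup_\Omega u\le m^++C\|f^-\|_\infty$ for every $b\ge0$, with $C$ depending also on $c$.
\end{theorem}

The exponent $\alpha^*$ comes from superposing fundamental solutions linearly. This was done by Amendola, Galise and Vitolo \cite{AGV} for $p=n$ and for $K=1$, and by Harvey and Lawson \cite{HL} for general convex cones, where $\alpha^*+2$ is called the Riesz characteristic. For $p=n$, Labutin \cite{Lab1} characterized removable sets by a capacity defined through the operator itself. Vitolo \cite{V} treated solutions without growth restrictions. To our knowledge, the dimension at which removability first fails has not been determined for the Pucci operators. The second statement enlarges the known range, and the third shows how far it can be enlarged.

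\begin{theorem}\label{thR}
Let $F$ satisfy \eqref{SC}, and let $E$ be a relatively closed subset of a domain $\Omega$ satisfying one of {\rm(E1)--(E4)}. Every viscosity solution of \eqref{eq} in $\Omega\setminus E$ which is bounded near each point of $E$ extends to a continuous viscosity solution in $\Omega$.
\end{theorem}

\begin{theorem}\label{thN}
Let $\alpha^*>0$. For each of the bounds below there are a compact set $E\subset\R^n$ satisfying it and a function $u\in C(\R^n)$, vanishing at infinity and with positive maximum, such that $\PP(D^2u)=0$ in $\R^n\setminus E$:
\begin{itemize}
\item[{\rm(a)}] $\dim E\le d^*$;
\item[{\rm(b)}] $\dim E<d^*$, provided $1<K<(p-2)^2/4$;
\item[{\rm(c)}] $\dim E\le p\,(1-c_0\delta^2)$;
\item[{\rm(d)}] $\dim E\le C_0\,p\log(2K)/\sqrt K$.
\end{itemize}
Here $c_0$ and $C_0$ are positive absolute constants.
\end{theorem}

By the maximum principle, such a function $u$ is not a solution in $\R^n$. Define the \emph{critical dimension} $\dd=\dd(n,p,K)$ as the infimum of $\dim E$ over the relatively closed sets $E$ for which the conclusion of Theorem \ref{thR} fails for some equation. Observe that $d^*\le p-2$, with equality if $K=1$, and that
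$$d_*=\frac{4\sqrt K}{(\sqrt K+1)^2}\bigl(\sqrt p-\sqrt{2K}\bigr)\bigl(\sqrt p+\sqrt2\bigr).$$
Theorems \ref{thR} and \ref{thN} then give the following.

\begin{corollary}\label{cor}
Let $\alpha^*>0$.
\begin{enumerate}
\item $\dd=\alpha^*$ if $K=1$, and $\dd>\alpha^*$ otherwise.
\item For $p=n$, one has $\dd=\dfrac{n\alpha^*}{\alpha^*+2}$ if and only if $K=1$ or $K\ge\dfrac{(n-2)^2}4$.
\item For all $p\le n$, one has $\max\{2,\,c_0\,p\,\delta^2\}\le p-\dd\le16+2p\,\delta^2$.
\item If $8K\le p\le n$, then $\dfrac{p}{2\sqrt K}\le\dd\le C_0\,\dfrac{p\log(2K)}{\sqrt K}$.
\end{enumerate}
\end{corollary}

Thus the order $p/K$ of $\alpha^*$ is replaced by $p/\sqrt K$. If $p=100$ and $K=9$, for instance, then $\alpha^*=10$ while $\dd>49$ for every $n\ge p$. The exact value of $\dd$ remains open when $K>1$ and either $p<n$ or $K<(n-2)^2/4$.

Conditions (E2) and (E3) are handled by nonlinear superpositions, in the spirit of the Wolff potential \cite{HeW}. The exponent in (E4) has the form $n-2s$, which for integer $s$ is familiar from the $s$-Hessian equation \cite{Lab2}; see \cite{KT} for the link between Hessian cones and linear operators. For (E4) we rely on the fractional Hessian integral of Chen, Trudinger and Wang \cite{CTW}. They used it to prove Pucci's conjecture, also proved by Hung and Wu \cite{HuW}, and to find the optimal $L^s$ maximum principle for coefficients between $\lambda I$ and $\Lambda I$. Those maximum principles concern $s>n/2$, whereas here $s<n/2$. The reduction to two eigenvalues in Lemma \ref{matrix} and the laminate in Lemma \ref{laminate} follow \cite{CTW}. The examples (c) and (d) are related to the singular transition probabilities of Fabes and Kenig \cite{FK}.

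Sections \ref{secP} and \ref{secV} contain the algebraic and the viscosity tools. In Section \ref{secPolar} we build supersolutions that blow up on $E$. The three theorems are proved in Sections \ref{secMP}, \ref{secR} and \ref{secN}.

\section{Pucci operators and Hessian cones}\label{secP}

Let ${\cal A}$ be the set of matrices in ${\cal S}^n$ of rank $p$ whose nonzero eigenvalues lie in $[\lambda,\Lambda]$. By \cite[Section 2]{GV},
\begin{equation}\label{sup}
\PP(X)=\max_{A\in{\cal A}}\Tr(AX).
\end{equation}
The usual Pucci operators with constants $\lambda,\Lambda$ are denoted by $\MM^\pm$. We fix the notation
$$\kappa=\alpha^*+2=1+\frac{p-1}K,\qquad s=\frac p\kappa,\qquad\text{so that}\quad d^*=p-2s.$$
If $1<K<p-1$, then $1<s<p/2$. Moreover, $K\ge(p-2)^2/4$ is equivalent to $s\ge(p-2)^2/p$. This threshold arises from the signs of the numbers
\begin{equation}\label{Hm}
H_m=\sum_{j=0}^m\binom mj\binom sj\binom pj^{-1}(-y)^j,\qquad y=1+\frac{p-m}{Km},\quad 1\le m<p.
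\end{equation}

\begin{lemma}\label{signs}
Let $1<K<p-1$. If $K<(p-2)^2/4$, then $H_2>0$. Otherwise $p\le6$, and $H_m\le0$ for $m\le p-2$, and also for $m=p-1$ when $s<2$.
\end{lemma}

\begin{proof}
Since $s/K=(p-s)/(p-1)$, we have $Y:=msy/p=1+(m-1)(s-1)/(p-1)$. Substitution gives
$$H_1=0,\qquad H_2=\frac{(s-1)(p-s)\bigl((p-2)^2-ps\bigr)}{4s(p-1)^3}.$$
The inequalities $(p-2)^2/4\le K<p-1$ force $p\le6$, so only $m=3,4$ remain. With $\epsilon=s-2$,
$$H_m=\frac{(m-1)(s-1)}{p-1}\Bigl(\frac{UV}2-1\Bigr),$$
$$U=\frac{pY^2}{ms},\qquad V=1-\frac{(m-2)\epsilon y}{3(p-2)}+\frac{(m-2)(m-3)\epsilon(\epsilon-1)y^2}{12(p-2)(p-3)}.$$
The table lists all the cases. As $U$ is convex in $s$, its bounds need only be checked at the endpoints. For $V$ we use $1\le y\le5/3$, with $y\le10/9$ in the fourth row and $y\ge11/10$ in the last.
$$
\begin{array}{c|c|c|c|c}
(p,m)&\text{range of }\epsilon&U&U\le&V\le\\ \hline
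(4,3)&[-1,0]&4(2s+1)^2/(27s)&2+2\epsilon/3&1-\epsilon/3\\
(5,3)&[-1/5,0]&5(s+1)^2/(12s)&2+\epsilon/2&1-\epsilon/4\\
(5,3)&[0,1/2]&5(s+1)^2/(12s)&2+2\epsilon/9&1-\epsilon/9\\
(5,4)&[-1/5,0]&5(3s+1)^2/(64s)&2+\epsilon&1-\epsilon/2\\
(6,3)&[2/3,1]&2(2s+3)^2/(25s)&2+\epsilon/6&1-\epsilon/12\\
(6,4)&[2/3,1]&3(3s+2)^2/(50s)&1.91+0.51\epsilon&1-11\epsilon/60
\end{array}
$$
In the first five rows the product of the bounds has the form $2(1-a^2)$. In the last row it is at most $1.91+0.16\epsilon-0.09\epsilon^2<2$. Hence $UV\le2$.
\end{proof}

For the rest of this section assume
\begin{equation}\label{range}
p=n,\qquad 1<K<n-1,\qquad K\ge(n-2)^2/4.
\end{equation}
Then $1<s<3$. Let $k=\lfloor s\rfloor$, let $\sigma_j$ be the elementary symmetric functions of the eigenvalues, and let $\Gamma_k=\{\sigma_1\ge0,\dots,\sigma_k\ge0\}$. This is a closed convex cone. The $k$-th largest eigenvalue $t_M$ of $M$ is nonnegative on $\Gamma_k$ and positive in its interior. If $s\ne2$, put, for $t>0$ and $e\in\R^n$,
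\begin{equation}\label{q}
q(t;e)=(-1)^k\sum_{j=0}^n\frac{(-1)^j\sigma_j(e)\,t^{s-j}}{s-j},\qquad\text{so that}\quad \partial_tq=(-1)^kt^{s-n-1}\prod_{i=1}^n(t-e_i).
\end{equation}
For $M\in\Gamma_k$ with eigenvalues $e$, let $Q(M)=q(t_M;e)$, or $Q(M)=0$ if $t_M=0$. If $s=2$, let $Q=\sigma_2$.

\begin{proposition}[{\cite[Propositions 3.2 and 4.2]{CTW}}]\label{ctw}
The function $Q$ is continuous and homogeneous of degree $s$ on $\Gamma_k$, with $Q(I)>0$ and $Q\le0$ on $\partial\Gamma_k$. If $\tau>0$, $v\in C^{1,1}(\R^n)$ has compact support and $\tau I-D^2v\in\Gamma_k$ a.e., then
$$\int_{\R^n}\bigl(Q(\tau I-D^2v)-Q(\tau I)\bigr)\,dx\ge0.$$
\end{proposition}

The integral inequality is that of \cite{CTW} applied to $\tau(|x|^2-R^2)/2-v$ in a large ball $B_R$. For $s=2$ it is an identity, because $\sigma_2$ is a null Lagrangian.

\begin{lemma}\label{matrix}
Under \eqref{range}, $Q\le0$ on the boundary of the convex cone $\Gamma=\Gamma_k\cap\{\MM^-\ge0\}$.
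\end{lemma}

\begin{proof}
It suffices to show that $Q\le0$ on the compact set $S$ of the vectors $e\in\Gamma_k$ with $\sum e_i^+=K$ and $\sum e_i^-=1$.

If $s=2$, then $n=5$ and $K=8/3$. A vector in $S$ with $m$ negative entries has $|e|^2\ge K^2/(5-m)+1/m\ge(K-1)^2$, that is, $\sigma_2\le0$.

Let $s\ne2$ and suppose that $\max_SQ>0$. Choose a maximizer $e$ of largest norm. It is interior to $\Gamma_k$; let $t>0$ be its $k$-th largest entry. Given two entries $e_i>e_j$, let $e(h)$ be obtained by replacing them with $e_i+h$ and $e_j-h$, where $|h|$ is small. At most $k$ entries of $e(h)$ exceed $t$, and at least $k-1$ are $\ge t$. The sign of $\partial_tq$ in \eqref{q} therefore gives
\begin{equation}\label{move}
Q(e(h))\ge q(t;e(h))=Q(e)-D\,h\,(e_i-e_j+h),
\end{equation}
where $D$ is the coefficient of $e_ie_j$ in the symmetric multi-affine polynomial $q(t;\cdot)$. With $\Pi(r)=\prod_{l\ne i,j}(1-e_l/r)$, termwise integration shows that
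$$D=\int_t^\infty r^{s-3}\Pi\,dr\quad(k=1),\qquad D=\frac{t^{s-2}}{s-2}+\int_t^\infty r^{s-3}(1-\Pi)\,dr\quad(k=2).$$

Suppose that $e_j<e_i\le0$. We claim that $D>0$. This is clear for $k=1$. For $k=2$ and $r>t$, at most one factor of $\Pi$ is negative. If one is, then $\Pi\le0$. If none is, then $\Pi\le1$ by the arithmetic-geometric mean inequality, since $\sum_{l\ne i,j}e_l\ge0$. So $D>0$, and a small $h<0$ in \eqref{move} contradicts maximality.

Suppose instead that $e_i>e_j>0$. Then $e(h)\in S$ for both signs of $h$, so $D=0$. A small $h>0$ now gives a maximizer of larger norm, again a contradiction.

Hence, up to a positive factor, $e$ has $n-m$ entries equal to $1$ and $m$ entries equal to $1-y$, where $1\le m\le n-k$ and $y$ is as in \eqref{Hm}. Finally,
$$q(1;e)=Q(I)\sum_{j=0}^n\binom sj\binom nj^{-1}\sigma_j(e_1-1,\dots,e_n-1)\qquad\text{for all }e\in\R^n.$$
Indeed, both sides are symmetric and multi-affine. They agree for $e=(x,\dots,x)$, because there \eqref{q} gives $q(1;e)=x^sQ(I)+O(|x-1|^{n+1})$. So $\max_SQ$ is a positive multiple of $H_m$, contrary to Lemma \ref{signs}.
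\end{proof}

\section{Viscosity solutions and envelopes}\label{secV}

Subsolutions may take the value $-\infty$ and supersolutions the value $+\infty$; nothing is tested at such points. We write
$$\LL v=\PP(D^2v)+b|Dv|.$$
We use freely the following standard facts \cite{CC,CIL}. Supersolutions are stable under minima, and under uniform or increasing limits of continuous functions. For a convex operator, averages of continuous supersolutions are supersolutions. For $C^{1,1}$ functions, viscosity inequalities are equivalent to inequalities almost everywhere.

\begin{lemma}\label{diff}
Let $F$ satisfy \eqref{SC} and let $u$ be a subsolution of \eqref{eq}.

\noindent $(i)$ If $v$ is a supersolution of \eqref{eq}, then $\LL(u-v)-c(u-v)\ge0$.

\noindent $(ii)$ If $v\ge0$ is lower semicontinuous and $\LL v\le\varepsilon$, then $u-v$ is a subsolution of $F=f-\varepsilon$.
\end{lemma}

\begin{proof}
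Part $(i)$ is \cite[Lemma 3.1]{GV}, and $(ii)$ is proved in the same way. Let $u-v-\varphi$ have a finite strict local maximum at $x_0$. By \cite[Lemma 3.1 and Theorem 3.2]{CIL} there are $x_j,y_j\to x_0$ with $u(x_j)-v(y_j)\to(u-v)(x_0)$, and
$$(\xi_j+D\varphi(x_j),X_j+D^2\varphi(x_j))\in\overline J^{2,+}u(x_j),\quad(\xi_j,Y_j)\in\overline J^{2,-}v(y_j),\quad X_j\le Y_j.$$
By \eqref{SC},
$$f(x_j)-F\bigl(u(x_j)-v(y_j),D\varphi(x_j),D^2\varphi(x_j)\bigr)\le\PP(Y_j)+b|\xi_j|\le\varepsilon.$$
Let $j\to\infty$.
\end{proof}

Let $G:{\cal S}^n\to\R$ be convex and nondecreasing with $G(0)\le0$, and let $\phi$ be bounded and uniformly continuous in $\R^n$. The \emph{$G$-envelope} of $\phi$ is the infimum of the bounded continuous functions $w\ge\phi$ with $G(D^2w)\le0$ in $\R^n$.

\begin{lemma}\label{env}
The $G$-envelope $v$ is uniformly continuous and $\phi\le v\le\sup\phi$. It satisfies $G(D^2v)\le0$ in $\R^n$ and $G(D^2v)=0$ in $\{v>\phi\}$. If $\phi$ is semiconvex, so is $v$.
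\end{lemma}

\begin{proof}
The constant $\sup\phi$ is a competitor. If $w$ is a competitor and $\omega$ is a modulus of continuity of $\phi$, then $w(\cdot+h)+\omega(|h|)$ is a competitor too, so $v$ has modulus $\omega$. The two differential relations are the two steps of Perron's method \cite[Lemmas 4.2 and 4.4]{CIL}. If $D^2\phi\ge-CI$, then $\frac12\bigl(v(\cdot+h)+v(\cdot-h)+C|h|^2\bigr)$ is a competitor, whence $D^2v\ge-CI$.
\end{proof}

\section{Polar sets}\label{secPolar}

We call $E$ \emph{polar} if, for all $b\ge0$ and $x_0\notin\overline E$, there are a constant $C$ and a nondecreasing sequence of continuous nonnegative solutions of $\LL v\le C$ in $\R^n$ whose limit is $+\infty$ on $E$ and finite at $x_0$. The limit is lower semicontinuous and satisfies $\LL v\le C$. Taking weighted sums, we see that a countable union of polar sets is polar.

\begin{proposition}\label{polar}
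A set satisfying one of {\rm(E1)--(E4)} is polar.
\end{proposition}

The proof takes up this section. We may assume that $E$ has diameter less than $1$, and we fix $b$ and $x_0$.

\subsection{The endpoint capacity}

Assume (E1). Let $\Phi\ge0$ be radial, compactly supported and smooth away from $0$, with $\Phi'(r)=-r^{1-\kappa}e^{br/\Lambda}$ for small $r$. For such $r$ we have $\Phi''>0$ and
$$\LL\Phi=\Lambda\Phi''+\lambda(p-1)\Phi'/r+b|\Phi'|=0.$$
Hence $\LL\min(\Phi,j)\le C$ in $\R^n$, with $C$ independent of $j$. There is a finite measure $\mu$ whose $\alpha^*$-Riesz potential (logarithmic if $\alpha^*=0$) is $+\infty$ on $E$ \cite[Chapter III, \S1]{L}. This remains true if we remove the part of $\mu$ in a small ball around $x_0$. Near $0$, $\Phi$ is comparable to the Riesz kernel, so the functions $\min(\Phi,j)*\mu$ show that $E$ is polar.

\subsection{A nonlinear Gaussian potential}

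Both (E2) and (E3) reduce to an estimate for finitely many equal balls.

\begin{lemma}\label{finite}
Let $\theta,\gamma>0$. Suppose that, for every small $r=4^{-l}$ and every set $Y$ of $N$ points with diameter at most $1$, there is a continuous $v\ge0$ such that
\begin{gather*}
v\ge c_1\ \text{ where }\dist(\cdot,Y)\le r,\qquad \LL v\le CN^\theta r^\gamma\ \text{ in }\R^n,\\
v\le C_\rho N^\theta r^\gamma\ \text{ where }\dist(\cdot,Y)\ge\rho,\ \text{ for each }\rho>0,
\end{gather*}
with positive constants independent of $Y$ and $r$. If $\dim E<\gamma/\theta$, then $E$ is polar.
\end{lemma}

\begin{proof}
Take $\dim E<d<\gamma/\theta$. There are balls centered in $E$, whose radii $r_i$ are small powers of $1/4$ with $\sum r_i^d\le1$, that cover each point of $E$ infinitely often. At most $4^{ld}$ of them have radius $4^{-l}$. Let $v_l$ be the function associated with their centers. Since $\sum_l4^{l(d\theta-\gamma)}<\infty$, the partial sums of $\sum_lv_l$ have the required properties.
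\end{proof}

Assume (E3), and normalize $\Lambda=1$. Let $a=(1+\sqrt\lambda)/2=1/(1+\delta)$. For $0<\eta<1$ set $\theta=a^2\eta$ and, for $t>0$,
$$\ell(\xi,t)=\theta\log\sum_{y\in Y}\exp\Bigl(-\frac{\eta|\xi-y|^2}{4\theta t}\Bigr),\qquad
\psi(x,t)=\min_{\xi\in\R^n}\Bigl(\ell(\xi,t)+\frac{\eta|x-\xi|^2}{4(1-\eta)t}\Bigr).$$
Give $Y$ the probability weights proportional to the terms of the sum, and let $S\ge0$ be the covariance matrix of the vector $\eta(y-\xi)/(2t)$. The mean of this vector is $D\ell$, and
$$D^2\ell=\frac S\theta-\frac\eta{2t}I,\qquad\partial_t\ell=\frac{|D\ell|^2+\Tr S}\eta.$$
Thus the function being minimized is uniformly convex in $\xi$, and $\psi$ is smooth. At the minimum point $D\psi=D\ell=\eta(x-\xi)/(2(1-\eta)t)$, so
\begin{equation}\label{psit}
\partial_t\psi=\partial_t\ell-\frac{1-\eta}\eta|D\psi|^2=|D\psi|^2+\frac{\Tr S}\eta.
\end{equation}
We also have
\begin{equation}\label{psib}
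-\frac{\dist(x,Y)^2}{4t}\le\psi(x,t)\le\theta\log N-\frac{\eta\dist(x,Y)^2}{4t}.
\end{equation}
For the upper bound take $\xi=x$. For the lower bound keep one term of the sum and use $|\xi-y|^2\le|x-y|^2/\eta+|x-\xi|^2/(1-\eta)$.

Let $A\in{\cal A}$, and let $e$ be a unit eigenvector with eigenvalue $\sigma^2$, $\sigma>0$. Then $|\sigma-a|\le a\delta$. In the minimum defining $\psi(x+h\sigma e,t)$ use the competitor $\xi+hae$. Comparing second derivatives at $h=0$, we get
$$\sigma^2\psi_{ee}\le a^2\Bigl(\frac{\langle Se,e\rangle}\theta-\frac\eta{2t}\Bigr)+\frac{\eta(\sigma-a)^2}{2(1-\eta)t}
\le\frac{\langle Se,e\rangle}\eta-\frac\theta{2t}\Bigl(1-\frac{\delta^2}{1-\eta}\Bigr).$$
Sum over $p$ orthonormal eigenvectors, and use $A\le I$, \eqref{psit} and \eqref{sup}. This gives
$$\PP(D^2e^\psi)\le e^\psi\Bigl(\partial_t\psi-\frac{\gamma_0+2}{2t}\Bigr),\qquad\gamma_0=p\,\theta\Bigl(1-\frac{\delta^2}{1-\eta}\Bigr)-2.$$
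The ratio
$$\frac{\gamma_0}\theta=p-\frac{p\,\delta^2}{1-\eta}-\frac{2(1+\delta)^2}\eta$$
has supremum $d_*$ over $0<\eta<1$. So we can fix $\eta$ and $\gamma\in(0,\gamma_0)$ with $\dim E<\gamma/\theta$.

Choose $\varepsilon>0$ with $(1+\varepsilon)(\gamma+2)<\gamma_0+2$. By \eqref{psit}, $b|D\psi|\le\varepsilon\partial_t\psi+b^2/(4\varepsilon)$. Hence $g=t^{-1-\gamma/2}e^\psi$ satisfies $\LL g\le(1+\varepsilon)\partial_tg$ for $t\le t_0$, with $t_0$ independent of $Y$. For $2r^2\le t_0$ put
$$v(x)=r^\gamma\int_{r^2}^{t_0}g(x,t)\,dt.$$
Since $\LL$ is sublinear, $\LL v\le(1+\varepsilon)r^\gamma g(\cdot,t_0)\le CN^\theta r^\gamma$. The other two bounds of Lemma \ref{finite} follow from \eqref{psib}. Thus $E$ is polar.

\subsection{The interaction of two poles}\label{secE2}

Assume $K>1$ and $\kappa>2$. The gain over $\alpha^*$ comes from the fact that one matrix cannot be extremal for two poles, except on the line through them.

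In this subsection $A$ ranges over the matrices $\kappa A_0/\Tr A_0$ with $A_0\in{\cal A}$. They satisfy $\Tr A=\kappa$ and $0\le A\le I$, and their second largest eigenvalue is at most $(K+p-1)/(2K+p-2)<1$. Put $\LL_Av=\Tr(AD^2v)+\frac{b\kappa}{p\lambda}|Dv|$. If $\LL_Av\le M$ for all $A$, with $M\ge0$, then $\LL v\le p\Lambda M/\kappa$.

For $0<h\le1$ let $\Phi_h\in C^2(\R^n)$ vanish at infinity and have gradient $-\omega_h(|z|)z$, where
$$\omega_h(r)=\kappa\int_r^\infty\max(\rho,h)^{-\kappa-2}\rho\,d\rho.$$
Thus $\Phi_h=|z|^{-\alpha^*}/\alpha^*$ for $|z|\ge h$. With $G_h(z)=\kappa(1+\kappa/2)h^{-\kappa}(1-|z|^2/h^2)^+$, we compute
\begin{equation}\label{onepole}
\Tr(AD^2\Phi_h)=-G_h-\kappa\max(|z|,h)^{-\kappa-2}\langle(I-A)z,z\rangle.
\end{equation}
The function $\Psi_h=\Phi_h-\Phi_{4h}=h^{-\alpha^*}\Psi_1(\cdot/h)$ is positive in $B_{4h}$ and zero elsewhere, and $|D\Psi_h|\le ChG_{4h}$. Hence
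\begin{equation}\label{onestep}
\LL_A\Psi_h\le(1+Ch)G_{4h}-G_h.
\end{equation}

\begin{lemma}\label{two}
There is $\vartheta\in(0,1)$, depending only on $n,p,K$, with the following property. Let $h/4\le|y-y'|\le h$, and write $\widehat g(x)=g(x-y)+g(x-y')$. Then there is $W_{yy'}\in C^2(\R^n)$ such that $\frac\vartheta2\widehat\Psi_h\le W_{yy'}\le\widehat\Psi_h$ and, for all $A$,
$$\LL_AW_{yy'}\le\vartheta(1+Ch)\widehat G_{4h}-\widehat G_h.$$
\end{lemma}

\begin{proof}
Take first $h=1$ and $y+y'=0$. Let $P$ be the projection onto the orthogonal complement of $y-y'$. Fix a radial $\zeta\in C_c^\infty(B_2)$ equal to $1$ in $B_{3/2}$. Since $\Tr(AP)\ge\kappa-1\ge1$,
$$\Tr\bigl(AD^2(\zeta^2|Px|^2)\bigr)\ge2\zeta^2-C|\zeta||Px|-C|Px|^2\ge\zeta^2-C'|Px|^2.$$
Let $x\in B_2$, $z=x-y$ and $z'=x-y'$, and let $e$ be an eigenvector for the largest eigenvalue of $A$. Since $|z|,|z'|\le5/2$,
$$\tfrac14|Px|\le|z\wedge z'|\le\tfrac52\bigl(\dist(z,\R e)+\dist(z',\R e)\bigr).$$
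The bound on the second eigenvalue then gives
$$|Px|^2\le C\bigl(\langle(I-A)z,z\rangle+\langle(I-A)z',z'\rangle\bigr).$$
By \eqref{onepole}, for small $\varepsilon>0$ the function $W=\widehat\Psi_1-\varepsilon\zeta^2|Px|^2$ therefore satisfies $W\ge\frac12\widehat\Psi_1$ and
$$\Tr(AD^2W)\le\widehat G_4-\widehat G_1-\varepsilon\zeta^2\le\widehat G_4-\vartheta^{-1}\widehat G_1\quad\text{in }\R^n,$$
for some $\vartheta<1$. Also $|DW|\le C\widehat G_4$. In general, take a translate of $\vartheta h^{-\alpha^*}W(\cdot/h)$.
\end{proof}

Let $Y$ and $r=4^{-l}$ be as in Lemma \ref{finite}. We replace $Y$ by a maximal $r$-separated subset, and will obtain the lower bound within distance $2r$ of it. Let $h_j=4^jr$.

We define weights $\mu_j$ on $Y$, starting from $\mu_0\equiv1$. Call a pair $\{y,y'\}$ admissible at step $j$ if $h_j/4<|y-y'|\le h_j$. Assign masses $m_{yy'}\ge0$ to the admissible pairs so that $m(y):=\sum_{y'}m_{yy'}\le\mu_j(y)$ for every $y$, with total mass as large as possible. Every admissible pair then contains a \emph{saturated} point, that is, one with $m(y)=\mu_j(y)$. Put
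$$\mu_{j+1}=\mu_j-(1-\vartheta)m,\qquad v_j=\sum_y\bigl(\mu_j(y)-m(y)\bigr)\Psi_{h_j}(\cdot-y)+\sum_{\{y,y'\}}m_{yy'}W_{yy'},$$
and $g_j=\sum_y\mu_j(y)G_{h_j}(\cdot-y)$. By \eqref{onestep} and Lemma \ref{two}, $\LL_Av_j\le(1+Ch_j)g_{j+1}-g_j$. The products $a_j=\prod_{i<j}(1+Ch_i)$ are uniformly bounded for $j\le l$. Telescoping, we find that
$$v=r^{\alpha^*}\sum_{j<l}a_jv_j\qquad\text{satisfies}\qquad\LL v\le Cr^{\alpha^*}\mu_l(Y).$$
The term $j=0$ gives $v\ge c_1$ within distance $2r$ of $Y$.

For $q>1$ let $\theta=1-1/q$ and $\Theta=(1+M\vartheta^q)^{1/q}$. Here $M=M(n)$ is such that every set of diameter $1$ splits into $M$ sets of diameter at most $1/4$. We claim that
\begin{equation}\label{count}
\mu_j(U)\le\Theta^j(\#U)^\theta\qquad\text{if $U\subset Y$ has diameter at most $h_j/4$.}
\end{equation}
For $j=0$, $U$ has at most one point. Assume the claim for $j$, and let $U$ have diameter at most $h_j$. Its unsaturated points form a set $U_0$ of diameter at most $h_j/4$. Split the remaining points, where $\mu_{j+1}=\vartheta\mu_j$, into sets $U_1,\dots,U_M$ of diameter at most $h_j/4$. By H\"older's inequality,
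$$\mu_{j+1}(U)\le\Theta^j\Bigl((\#U_0)^\theta+\vartheta\sum_{i=1}^M(\#U_i)^\theta\Bigr)\le\Theta^{j+1}(\#U)^\theta,$$
which proves \eqref{count}.

It follows that $\mu_j(Y)\le C_\rho\Theta^lN^\theta$ whenever $\rho/4\le h_j\le1$. Only these indices contribute to $v$ at distance at least $\rho$ from $Y$. So Lemma \ref{finite} applies with $\gamma=\alpha^*-\log_4\Theta$, and
$$\varepsilon_0:=\frac\gamma\theta-\alpha^*=\frac{\alpha^*-\log_4(1+M\vartheta^q)}{q-1}$$
is positive once $q$ is fixed large enough. This settles (E2).

\subsection{The sharp exponent}

Assume (E4). If $K=1$, then (E1) holds, so we may assume \eqref{range}. Fix $\phi_0\in C_c^\infty(B_2)$ with $0\le\phi_0\le1$ and $\phi_0=1$ in $B_1$. Given $0<\tau\le1$ and finitely many balls $B_{r_i}(y_i)$ with $r_i\le1$, let
$$\phi=\max_i\phi_0\Bigl(\frac{\cdot-y_i}{r_i}\Bigr),\qquad G(X)=\min\{t:\ (t+\tau)I-X\in\Gamma\},$$
with $\Gamma$ as in Lemma \ref{matrix}. Let $v$ be the $G$-envelope of $\phi$. It is semiconvex and $\Delta v\le n\tau$, so $v\in C^{1,1}$.

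We check that $v$ has compact support. Let
$$V(x)=\tau\int_{|x|}^\infty\bigl((R/r)^\kappa-1\bigr)^+r\,dr.$$
For $0<|x|<R$, the eigenvalues of $\tau I-D^2V$ are a positive multiple of $(1-\kappa,1,\dots,1)$. This vector lies in $\Gamma$, because $\MM^-$ vanishes on it and $\kappa\le n/k$. For large $R$, $\min(1,V)$ is thus a competitor, and it vanishes outside $B_R$.

Put $M=\tau I-D^2v$, so that $M\in\Gamma$ a.e. Almost everywhere on $\{v=0\}$ we have $M=\tau I$. Almost everywhere on $\{v>\phi\}$ we have $M\in\partial\Gamma$, hence $Q(M)\le0$ by Lemma \ref{matrix}. Every point of $\{v=\phi>0\}$ lies in a ball $B_{2r_i}(y_i)$ whose bump touches $v$ from below at that point. There $M\le Cr_i^{-2}I$ and $\Tr M\ge0$, so $Q(M)\le Cr_i^{-2s}$. Proposition \ref{ctw} now yields
\begin{equation}\label{support}
\tau^sQ(I)\,|\{v>0\}|\le\int_{\{v>0\}}Q(M)\,dx\le C\sum_ir_i^{n-2s}=C\sum_ir_i^{d^*}.
\end{equation}

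Let $w$ be the envelope of $\phi$ for the operator $\MM^+(X-\tau I)$. Then $w\in C^{1,1}$, $\phi\le w\le v\le1$ and $\MM^+(D^2w)\le n\Lambda\tau$. Suppose that $\phi=0$ in $B_\rho(x_0)$. Then $\MM^+(D^2w)\ge0$ a.e.\ in this ball, both on $\{w>0\}$ and on $\{w=0\}$. The local maximum principle \cite[Theorem 4.8]{CC} and \eqref{support} give
$$w(x_0)\le C_\rho\int w\,dx\le C_\rho\,\tau^{-s}\sum_ir_i^{d^*}.$$

Take $\rho\le\min\{1,\dist(x_0,E)/2\}$. For each $j\ge1$, cover $E$ by balls centered in $E$ with $r_i\le\rho/2$ and $\sum r_i^{d^*}\le2^{-j(1+s)}$. Let $w_{j,N}$ be the function $w$ built from the first $N$ of these balls with $\tau=2^{-j}$. The functions
$$z_N=\log\Bigl(1+\sum_{j\le N}w_{j,N}\Bigr)$$
increase with $N$, stay bounded at $x_0$ and tend to $+\infty$ on $E$. Moreover,
$$\LL z_N\le n\Lambda-\lambda|Dz_N|^2+b|Dz_N|\le n\Lambda+\frac{b^2}{4\lambda}.$$
This completes the proof of Proposition \ref{polar}.\hfill$\Box$

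\section{Extended a priori bounds}\label{secMP}

For $E=\emptyset$, Theorem \ref{thMP} is the ordinary maximum principle of \cite[Propositions 4.1 and 4.5]{GV}. We pass to the general case as in that paper.

\medskip\noindent\emph{Proof of Theorem \ref{thMP}.} Fix $x_0\in\Omega$; then $x_0\notin\overline E$. By Proposition \ref{polar}, for every $\varepsilon>0$ there is a lower semicontinuous $v\ge0$ with $\LL v\le\varepsilon$, $v(x_0)\le\varepsilon$ and $v=+\infty$ on $E$. By Lemma \ref{diff}$(ii)$, $w=u-v$ satisfies $\LL w-cw\ge f-\varepsilon$. Since $u$ is bounded above, $w$ tends to $-\infty$ at each point of $E$. At the points of $E'$ its upper limit is at most $m$. In case $(i)$ the ordinary maximum principle gives
$$u(x_0)-\varepsilon\le w(x_0)\le m+C(\|f^-\|_\infty+\varepsilon).$$
In case $(ii)$ the same holds with $m^+$ in place of $m$. Let $\varepsilon\to0$.\hfill$\Box$

\section{Removable singularities}\label{secR}

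The argument follows the scheme of \cite{HL,GV}.

\medskip\noindent\emph{Proof of Theorem \ref{thR}.} The set $E$ has Lebesgue measure zero. For $x\in\Omega$, let $U(x)$ and $V(x)$ be the upper and the lower limit of $u(y)$ as $y\to x$, $y\notin E$.

We show that $U$ is a subsolution. Let $U-\varphi$ attain a strict maximum, equal to $0$, at the center $x_0\in E$ of a closed ball $B\subset\Omega$. Choose $x_j\to x_0$ in $B\setminus E$ with $u(x_j)\to U(x_0)$. The set $E\cap B$ is compact and polar. Hence there are lower semicontinuous $v_j\ge0$, infinite on $E\cap B$, with $\LL v_j\le1/j$ and $v_j(x_j)\le1/j$.

Let $z_j$ be a maximum point of $U-v_j-\varphi$ in $B$. The maximum is at most $0$, and comparison with $x_j$ shows that it tends to $0$. Therefore $z_j\notin E$, $z_j\to x_0$ and $(u-v_j)(z_j)\to U(x_0)$. By Lemma \ref{diff}$(ii)$, for large $j$,
$$F\bigl((u-v_j)(z_j),D\varphi(z_j),D^2\varphi(z_j)\bigr)\ge f(z_j)-1/j.$$
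In the limit we obtain the subsolution inequality at $x_0$. The operator $-F(-t,-\xi,-X)$ also satisfies \eqref{SC}, so the same argument shows that $V$ is a supersolution.

By Lemma \ref{diff}$(i)$, $w=U-V\ge0$ satisfies $\LL w-cw\ge0$ in $\Omega$. It is locally bounded and vanishes on the open set $\Omega\setminus E$. Apply Theorem \ref{thMP} in any ball $B\Subset\Omega$ whose radius satisfies $bR<\lambda p$, with exceptional set $E\cap\partial B$. We obtain $w=0$, so $U=V$ is the required continuous solution.\hfill$\Box$

\section{Non-removable singularities}\label{secN}

In this section $\alpha^*>0$. It is enough to construct subsolutions in $\R^p$.

\begin{lemma}\label{lift}
Let $E\subset\R^p$ be compact. Let $u_0\in C(\R^p)$ vanish at infinity, have positive maximum and satisfy $\MM^+(D^2u_0)\ge0$ outside $E$. Then, for every $n\ge p$, there is a function $u$ as in Theorem \ref{thN} for the set $E\times\{0\}$.
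\end{lemma}

\begin{proof}
Write $x=(x',x'')\in\R^p\times\R^{n-p}$. Let $P(\xi)$, $\xi\in\R^{p-1}$, be the Poisson kernel of the half-space at height one, and put
$$\phi(x)=\int_{\R^{p-1}}u_0\bigl(x'+|x''|(\xi,0)\bigr)P(\xi)\,d\xi.$$
This function is continuous, vanishes at infinity and equals $u_0$ for $x''=0$. Near a point with $x''\ne0$, it is harmonic along the $p$-plane spanned by the first $p-1$ coordinate directions and $(0,x'')$. Restricting test functions to these planes or to $\{x''=0\}$, we see from \eqref{sup} that $\PP(D^2\phi)\ge0$ outside $E\times\{0\}$.

Let $u$ be the $\PP$-envelope of $\phi$. At a point where $u=\phi$, a test function touching $u$ from above also touches $\phi$. By Lemma \ref{env}, $u$ is therefore a solution outside $E\times\{0\}$. It vanishes at infinity, since $\phi\le u\le\varepsilon+C_\varepsilon\min(1,|x|^{-\alpha^*})$ for every $\varepsilon>0$.
\end{proof}

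\subsection{Lattices of balls}

The next lemma is needed only for part (b).

\begin{lemma}\label{laminate}
Let $1<K<(p-2)^2/4$ and $\varepsilon>0$. There are $\psi\in C_c^\infty(B_1)$, $T\ge1$ and a compact set $S_0\subset\overline B_1\subset\R^p$ such that
$$D^2\psi-I\ge-TI,\qquad\MM^+(D^2\psi-I)\ge0\ \text{ in }B_1\setminus S_0,\qquad|S_0|\,T^s<\varepsilon.$$
\end{lemma}

\begin{proof}
Let $\beta,h>0$ and $\nu=1/(1+\beta)$. We define a martingale of diagonal matrices starting at $I$. After $j$ rounds each entry is $e^{jh}$ or $-\beta e^{jh}$. In the next round the entries are updated independently, one at a time. A positive entry changes sign with probability $\nu(1-e^{-h})$, and a negative one with probability $(1-\nu)(1-e^{-h})$. These choices preserve the mean. We stop at the end of a round if at least two entries are negative. If $\beta>(p-2)/(2K)$, then $\MM^-<0$ on every stopped matrix.

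Before stopping, the number of negative entries is $0$ or $1$, and its transition matrix is
$$I-hZ+O(h^2),\qquad Z=\begin{pmatrix}p\nu&-p\nu\\ \nu-1&1+(p-2)\nu\end{pmatrix}.$$
For $\beta=(p-2)/(2K)$ we have $p\nu>s$ and, by Lemma \ref{signs},
$$\det(Z-sI)=p(p-1)\nu^2-2(p-1)s\nu+s(s-1)=p(p-1)\nu^2H_2>0.$$
Since $Z$ is diagonally similar to a symmetric matrix, both its eigenvalues exceed $s$. This persists for a slightly larger $\beta$, which we fix. For small fixed $h$, the probability of not having stopped after $j$ rounds is then $o(e^{-sjh})$. Fix a large $j$ and put $T=2e^{jh}$.

We realize this finite martingale by Hessians in the usual way. Suppose that, on an open set, $I-D^2\psi$ is close to a matrix whose $i$-th entry is to be updated. Subtract from $\psi$ the function $\chi(x)L^{-2}g(Lx_i)$. Here $0\le\chi\le1$ is a cutoff supported in that set and equal to $1$ on most of it. The function $g$ is smooth and periodic; $g''$ lies between the two possible increments and equals them on intervals of nearly the prescribed proportions. For large $L$, the new matrix field stays close to the segment joining the two outcomes, and it is close to each outcome on an open set of nearly the right measure.

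Starting from $\psi=0$, after finitely many such steps we have $I-D^2\psi\le TI$. The relative measure of $S_0=\{x\in\overline B_1:\MM^-(I-D^2\psi)\ge0\}$ exceeds the probability of not having stopped by as little as we please.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thN}, (a) and (b).} Say that a compactly supported $u\in C^{1,1}(\R^p)$ has \emph{type} $(S,t)$, with $S$ compact, if $D^2u\ge-tI$ a.e.\ and $\MM^+(D^2u)\ge0$ a.e.\ outside $S$. We follow the quantity $J=|S|\,t^s$ through three operations.

\emph{Spreading.} For large $l$ and $C_1$, the function $w=C_1\bigl((p+1-|x|^2)^+\bigr)^l$ satisfies $\MM^-(D^2w)\ge0$ for $|x|\ge1/4$, and $\MM^-(D^2w)\ge p\lambda$ for $1/4\le|x|\le\sqrt p$. Given $\ell>0$, add to $u$ the functions $t\ell^2w((x-z)/\ell)$ for all $z\in\ell\mathbb Z^p$ with $\dist(z,S)\le\ell\sqrt p$. Since $\MM^+(X+Y)\ge\MM^+(X)+\MM^-(Y)$, the sum has type $(S',Ct)$, where $S'\subset S+B_{2\ell\sqrt p}$ is the union of the disjoint balls $\overline B_{\ell/4}(z)$. The function changes by at most $Ct\ell^2$. If $S$ is a disjoint union of balls of radius $r\ge\ell$, then $J$ is multiplied by at most a constant $C_2=C_2(p,K)$.

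For the other two operations, $S$ is a disjoint union of balls $\overline B_r(z)$. In each of them we add $tr^2\psi((x-z)/r)$, with $\psi$ supported in $\overline B_1$. The new Hessian there is at least $t(D^2\psi-I)$.

\emph{Concentration.} For $0<\rho\le1$ take $\psi(x)=\int_{|x|}^1(\max(\sigma,\rho)^{-\kappa}-1)\sigma\,d\sigma$ in $B_1$. Then $D^2\psi-I\ge-\rho^{-\kappa}I$, and $\MM^+(D^2\psi-I)=0$ for $\rho<|x|<1$. The new balls have radius $r'=\rho r$, and $t'=\rho^{-\kappa}t$. Thus $J$ is unchanged, while $t'r'^2=\rho^{-\alpha^*}tr^2$. The function changes by at most $Ct'r'^2$.

\emph{Lamination} (in case (b) only). Take $\psi$ from Lemma \ref{laminate}, which gives type $\bigl(\bigcup_z(z+rS_0),Tt\bigr)$, and then spread with $\ell=\ell_0r$. This multiplies $J$ by at most $C|S_0+B_{2\ell_0\sqrt p}|\,T^s$. We fix $\varepsilon$ and then $\ell_0\le1$ so that this factor is at most $1/2$. Both $r$ and $t$ are multiplied by fixed numbers, and the function changes by at most a fixed multiple of $tr^2$.

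A \emph{cycle} consists of a spreading with $\ell=\ell_1r$, then $m\ge0$ laminations, then a concentration. If $\ell_1$ is small enough in terms of $m$, we can choose $\rho$ so that the cycle halves $tr^2$. Start from a smooth bump with maximum $1$ and spread it, so that $tr^2$ is as small as we wish. Then perform infinitely many cycles with the same $m$. After $j$ cycles we have a function $u_j$ of type $(S_j,t_j)$, where $S_j$ consists of $N_j$ balls of radius $r_j\le r_{j-1}/4$, and
\begin{equation}\label{cycles}
N_jr_j^{d^*}=|B_1|^{-1}J_j\,(t_jr_j^2)^{-s}\le C\,(C_22^{s-m})^j.
\end{equation}
Since $\|u_{j+1}-u_j\|_\infty\le C2^{-j}t_0r_0^2$, the functions $u_j$ converge uniformly to a compactly supported function with positive maximum. Also $S_i\subset S_j+B_{Cr_j}$ for $i\ge j$. The limit is a subsolution outside the compact set $E=\bigcap_j\overline{\bigcup_{i\ge j}S_i}$, which is covered by $N_j$ balls of radius $Cr_j$ for every $j$.

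For (a), take $m=0$ and let $\ell_1\to0$ along the cycles. Then $r_j^{1/j}\to0$, and \eqref{cycles} gives $\dim E\le d^*$. For (b), take $m$ with $C_22^{s-m}\le1/2$ and keep $\ell_1$ fixed. Then $r_j$ is a geometric sequence, and \eqref{cycles} gives $\dim E<d^*$. In both cases we conclude by Lemma \ref{lift}.\hfill$\Box$

\subsection{Contact sets of rough obstacles}

Let $g$ be bounded and continuous on $\R$. Let $u_0$ be the $\MM^+$-envelope in $\R^p$ of
$$\phi(x)=\Bigl(1-|x|^2+\sum_{i=1}^p\bigl(g(x_i)-g(0)\bigr)\Bigr)^+.$$
As in Lemma \ref{lift}, $u_0$ vanishes at infinity. It is superharmonic and $u_0(0)\ge1$, so it is positive. Hence $E=\{u_0=\phi\}$ is a compact subset of $\{\phi>0\}$. Lemma \ref{lift} applies to $E$, and it remains to bound its dimension.

Let $X=(X^1,\dots,X^p)$ be the value, at a fixed time, of a continuous martingale started at $x\in E$ whose diffusion matrix is diagonal with entries in $[1,K]$. The mollifications of $u_0$ are classical supersolutions, so It\^o's formula gives $\EE\phi(X)\le\EE u_0(X)\le u_0(x)=\phi(x)$. Therefore
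\begin{equation}\label{contact}
\sum_{i=1}^p\bigl(\EE g(X^i)-g(x_i)\bigr)\le\EE|X-x|^2.
\end{equation}
Below, $L$ is a large absolute integer.

\medskip\noindent\emph{Proof of Theorem \ref{thN}, (c).} By (a) we may assume $K>1$. Let $K'=\min(K,2)$, so that $K'-1\ge\delta$, and take $g(\xi)=\sum_{j\ge0}L^{-j}\cos(L^j\xi)$. Let $P_t=e^{t\partial_\xi^2}$ be the heat semigroup and $t=L^{-2J}$. Run each coordinate with variance rate $1$ for a time $2t$. Then run it for a time $2t$ with rate $1$ or $K'$, whichever gives $g$ the larger conditional expectation. This yields
$$\EE g(X^i)=P_{2t}g(x_i)+P_t(P_{K't}g-P_tg)^+(x_i).$$
In $L^J(P_{K't}g-P_tg)$ the coefficient of $\cos(L^J\xi)$ is at most $-(K'-1)e^{-2}$. The absolute values of the other coefficients add up to at most $(K'-1)\sum_{l\ne0}L^le^{-L^{2l}}\le(K'-1)e^{-2}/4$, if $L$ is large. So this function is at least $\delta e^{-2}/4$ where $\cos(L^J\xi)\le-1/2$. It follows that $L^JP_t(P_{K't}g-P_tg)^+\ge c_1\delta$ everywhere, with $c_1>0$ absolute. Now \eqref{contact} gives, for all $J\ge0$,
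$$\sum_{j\ge0}w_{j-J}\sum_{i=1}^p\cos(L^jx_i)\ge c_1\delta p-CL^{-J},\qquad 0<w_l=L^{-l}\bigl(1-e^{-2L^{2l}}\bigr)\le2L^{-|l|}.$$
Summing over $J<N$, we find an absolute $c_2\in(0,1)$ and a constant $C$ independent of $N$ such that
$$\Sigma_N(x):=\sum_{j<N}\sum_{i=1}^p\cos(L^jx_i)\ge c_2\delta pN-C\qquad\text{on }E.$$
With a larger $C$, this holds on the $L^{-N}$-neighborhood of $E$.

Put $a=c_2\delta/2$. The product $\prod_{j<N}(1+a\cos L^j\xi)$ has mean $1$, and $1+z\ge e^{z-z^2}$ for $|z|\le1/2$. Hence the mean of $e^{a\Sigma_N}$ over a period cell is at most $e^{a^2pN}$. By Chebyshev's inequality the neighborhood has measure at most $Ce^{-a^2pN}$. Thus $\dim E\le p(1-a^2/\log L)$.\hfill$\Box$

\medskip\noindent\emph{Proof of Theorem \ref{thN}, (d).} By (a) we may assume that $K$ exceeds an absolute constant. Let $\varphi(\xi)=\dist(\xi,\mathbb Z)$ and $g(\xi)=-\sum_{j\ge0}L^{-j/2}\varphi(L^j\xi)$. Fix $J$ and run consecutive phases $j=J,J+1,\dots$, where phase $j$ lasts a time $L^{2-2j}/K$. During phase $j$, each coordinate has variance rate $K$ until it meets $L^{-j}\mathbb Z$, and rate $1$ afterwards.

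Consider one coordinate. Let $\xi_j$ be its value at the start of phase $j$, let $\xi_\infty$ be its final value, and put $a_j=\EE\varphi(L^j\xi_j)$ and $\eta=L/\sqrt K$. The mean time needed to meet the lattice is at most $a_jL^{-2j}/K$, so the lattice is missed with probability at most $a_j/L^2$. The mean absolute displacement is at most $2a_jL^{-j}$ before meeting it, and at most $\eta L^{-j}$ afterwards. Hence
$$\EE|\xi_{j+1}-\xi_j|\le L^{-j}(2a_j+\eta),\qquad\EE\varphi(L^j\xi_{j+1})\le a_j/L^2+\eta,\qquad a_{j+1}\le a_j/L+L\eta.$$
In particular $a_j\le a_J/L+2L\eta$ for $j>J$. With $C$ depending only on $L$, we deduce
\begin{align*}
\EE\varphi(L^j\xi_\infty)&\le5a_J/L+C\eta&&(j\ge J),\\
\EE\varphi(L^j\xi_\infty)&\le\varphi(L^j\xi_J)+L^{j-J}(4a_J+C\eta)&&(j<J).
\end{align*}
Summing with the weights $L^{-j/2}$, we get for large $L$
$$L^{J/2}\bigl(\EE g(\xi_\infty)-g(\xi_J)\bigr)\ge a_J/2-C\eta.$$
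Since $\EE|X-x|^2\le2pL^{2-2J}$, inequality \eqref{contact} gives $\sum_i\varphi(L^Jx_i)\le Cp/\sqrt K$ for all $x\in E$ and all large $J$.

Let $z_J\in\mathbb Z^p$ be a lattice point nearest to $L^Jx$. The entries of $z_{J+1}-Lz_J$ are at most $L$ in absolute value, and the $i$-th one vanishes if $\varphi(L^Jx_i)<1/(2L)$. So at most $\sigma p$ entries are nonzero, where $\sigma=2LC/\sqrt K\le1$. Given $z_J$, there are therefore at most $(2eL/\sigma)^{\sigma p}$ possible values of $z_{J+1}$. We conclude that
$$\dim E\le\frac{\sigma p\log(2eL/\sigma)}{\log L}\le C_0\,\frac{p\log(2K)}{\sqrt K}.\eqno\Box$$

\end{document}
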